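\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Adjacency matrices of random digraphs:\\ a short proof of invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mc}{\mathcal{M}_{n,d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{{\rm span}}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be the adjacency matrix of a uniformly random $d$-regular directed graph on $n$
vertices. We give a short, self-contained proof that $M$ is singular with probability at most
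$C/\sqrt d$ whenever $d\le cn$, where $c,C>0$ are absolute constants. This contains the theorem of
Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef, and removes the logarithmic factors
from its bound and from its range. The proof consists of a parity argument, which excludes
almost constant null vectors, and a first moment count of switchings. It uses no nets and no
expansion, discrepancy or co-degree estimates.
\end{abstract}

\noindent
{\small \bf AMS 2010 Classification:} {\small 60B20, 60C05, 05C80, 15B52.}

\noindent
{\small \bf Keywords:} {\small Adjacency matrices, invertibility, Littlewood--Offord inequality,
random regular digraphs, singularity, switchings.}

\tableofcontents

\section{Introduction}

A directed graph on $[n]=\{1,\dots,n\}$ is {\it $d$-regular} if all its in-degrees and
out-degrees equal $d$. Loops and opposite edges are permitted, while multiple edges are not.
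The adjacency matrices of these graphs form the set $\Mc$ of $n\times n$ zero-one matrices
whose row and column sums all equal $d$. Let $M$ be uniformly distributed on $\Mc$, let
$R_1,\dots,R_n$ be its rows, and put
$$
 p_{n,d}:=\p\{M\mbox{ is singular}\}.
$$

Cook \cite{Cook} showed that $p_{n,d}=O(d^{-c})$ when $\min(d,n-d)\ge C\ln^2 n$. Litvak, Lytova,
Tikhomirov, Tomczak-Jaegermann and Youssef \cite[Theorem~A]{LLTTY} reached all large degrees
below $cn/\ln^2 n$. They proved that
\begin{equation}\label{old}
 p_{n,d}\le \frac{C\ln^3 d}{\sqrt d}\qquad\mbox{for}\qquad C\le d\le \frac{cn}{\ln^2 n}.
\end{equation}
Their later work on the smallest singular value \cite{LLTTY-s} replaces $\ln^3 d$ by $\ln^2 d$,
and this is the best bound we know of that covers the whole range in \eqref{old}.
More is known at the two extremes. For fixed $d\ge3$, Huang \cite{Huang} proved that $p_{n,d}$ is
polynomially small in $n$ (see also \cite{Mes,NW,NP}). When $d$ and $n-d$ are proportional to $n$,
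Jain, Sah and Sawhney \cite{JSS} proved that it is exponentially small (see also \cite{LYY}).

The purpose of this note is to give an elementary proof of the following statement, which
implies \eqref{old}.

\begin{theoremA}
There exist absolute constants $c,C>0$ such that for all $1\le d\le cn$,
$$
 p_{n,d}\le \frac{C}{\sqrt d}.
$$
\end{theoremA}

The proof gives $c=10^{-10}$ and $C=10^9$; these values have not been optimized.

\smallskip

We now describe the argument and its sources. It follows the two-step plan of \cite{Cook,LLTTY}:
first exclude null vectors that are almost constant, then apply the Littlewood--Offord inequality
to a random ``shuffling'' of two rows. In \cite{LLTTY} this plan requires an expansion theorem, a
theorem on zero minors, a co-degree bound, an anti-concentration theorem for partially frozen graphs,
a net, and separate arguments for corank one and for larger corank. None of these is needed below.

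For the first step we subtract a constant from the null vector and reduce modulo~$2$. The vector
is thereby replaced by a set, and a union bound over sets finishes the step once we have the following
estimate.

\begin{theoremB}
Let $4\le d\le n/8$ and let $S\subset[n]$ have cardinality $s$, where $1\le s\le n/4$. Then for every
$v\in\Z^n$,
$$
 \p\Big\{\sum_{i\in S}R_i\equiv v \pmod 2\Big\}\le\Big(\frac{32s}{n}\Big)^{2s}.
$$
\end{theoremB}

We take the idea of reducing modulo $2$ from Ferber, Kwan and Sauermann \cite{FKS}, who
used it for matrices with independent rows. Finite fields also underlie \cite{Huang,Mes,NW}, and
estimates like Theorem~B go back to Gallager's work on the distance of low-density
parity-check codes \cite{Gal}. Our proof of Theorem~B uses a single application of the switching method of McKay
\cite{McKay}, and treats all degrees at once.

For the second step we count switchings that increase the rank. Such switchings were
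counted in \cite{LLTTY-r}, where a delocalization theorem for null vectors is used to show that the
corank is typically at most one. We prove two opposite bounds. On average, the switchings we count
form at most a $1/\sqrt d$ fraction of all pairs of edges. For a singular matrix without almost constant null
vectors, they form at least a constant fraction. Markov's inequality then gives Theorem~A.
The upper bound uses Cook's shuffling, with the entries of the two rows paired off as in
\cite[Proposition~4.10]{LLTTY}. Because only an expectation is required, we never have to show that a given pair of rows is
well behaved. The lower bound is deterministic. It follows from an observation about three
independent samples (Claim~\ref{three}), which takes the place of the discrepancy estimates in earlier proofs.

\smallskip

Section~\ref{graphs} sets up the switching and proves Theorem~B. Section~\ref{matrices}
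proves Theorem~A. No result from the papers cited above is used in either proof.

\section{Anti-concentration for random digraphs}
\label{graphs}

\subsection{Notation and preliminaries}

We write $e_1,\dots,e_n$ for the standard basis vectors and $\one$ for their sum.

It is convenient to describe a digraph by ordered lists of out-neighbors. A {\it table} is a map
$\xi:[n]\times[d]\to[n]$ such that every $j\in[n]$ occurs exactly $d$ times and, for every $i$, the
{\it list} $(\xi_{i,1},\dots,\xi_{i,d})$ has distinct entries. Elements of $[n]\times[d]$ are called
{\it cells}. A table defines the matrix in $\Mc$ with rows
$$
 R_i=\sum_{a=1}^d e_{\xi_{i,a}},\qquad i\le n.
$$
Each matrix in $\Mc$ comes from exactly $(d!)^n$ tables. Hence we may assume that
$M$ is the matrix of a uniformly random table $\xi$.

Two cells $(i,a)$ and $(k,b)$ are {\it switchable} if $\xi_{i,a}$ does not occur in list $k$ and
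$\xi_{k,b}$ does not occur in list $i$. In this case $i\ne k$, and exchanging the two entries produces another table.

\begin{claim}\label{count}
In any table, each cell is switchable with all but at most $2d^2$ cells.
\end{claim}

\begin{proof}
A cell that is not switchable with $(i,a)$ either lies in one of the $d$ lists containing
$\xi_{i,a}$, or holds one of the $d$ entries of list $i$. There are $d^2$ cells of each kind.
\end{proof}

\subsection{An anti-concentration property modulo two}

To prove Theorem~B we reveal the entries of the lists indexed by $S$ one at a time. The next
lemma says that each entry is spread over $[n]$, whatever has been revealed before.

\begin{lemma}\label{spread}
Let $d\le n/8$, and let $S\subset[n]$ satisfy $|S|\le n/4$. Let $u\in S\times[d]$ and $j\in[n]$.
Conditionally on the entries of all the other cells of $S\times[d]$, the probability that $\xi_u=j$ is
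at most $2/n$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of tables with the prescribed entries on $(S\times[d])\setminus\{u\}$, and let
$\Omega_j=\{\xi\in\Omega:\xi_u=j\}$. By Claim~\ref{count}, for each $\xi\in\Omega_j$ at least
$(n-|S|)d-2d^2\ge nd/2$ cells $w\notin S\times[d]$ are switchable with $u$. Exchanging the
entries of $u$ and $w$ gives a table $\xi'\in\Omega$ with $\xi'_w=j$. The pair $(\xi',w)$ determines $\xi$,
and each $\xi'$ has only $d$ cells holding $j$. Therefore $|\Omega_j|\cdot nd/2\le d\,|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Enumerate the cells of $S\times[d]$, and let $j_1,\dots,j_m$ be their entries, where $m=ds\ge4s$. For $0\le t\le m$ let
$O_t\subset[n]$ be the set of positions at which $v+e_{j_1}+\dots+e_{j_t}$ is odd. We have to bound
the probability that $O_m=\emptyset$.

At step $t$ the size of this set decreases by one if $j_t\in O_{t-1}$, and increases by one otherwise.
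Suppose that $O_m=\emptyset$. Then $|O_t|\le4s$ for all $t\ge m-4s$, and at least half of the last
$4s$ steps are decreases. So at least $2s$ of the $4s$ events
$$
 B_t:=\{\,|O_{t-1}|\le 4s\ \mbox{ and }\ j_t\in O_{t-1}\,\},\qquad m-4s<t\le m,
$$
occur. The event $B_t$ is determined by $j_1,\dots,j_t$, and Lemma~\ref{spread} gives
$\p(B_t\mid j_1,\dots,j_{t-1})\le 8s/n$. Thus any $2s$ specified events among the $B_t$ occur
together with probability at most $(8s/n)^{2s}$, and
$$
 \p\{O_m=\emptyset\}\le\binom{4s}{2s}\Big(\frac{8s}{n}\Big)^{2s}\le\Big(\frac{32s}{n}\Big)^{2s}.
 \qedhere
$$
\end{proof}

\section{Invertibility of adjacency matrices}
\label{matrices}

Since $M$ has integer entries, it is singular over $\R$ exactly when it is singular over $\Q$.
From now on, vectors, spans and kernels are taken over $\Q$. A {\it null vector} of $M$ is a non-zero
element of $\ker M$ or of $\ker M^T$.

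\subsection{Almost constant null vectors}

Put $p:=10^{-4}$. We call a vector in $\Q^n$ {\it almost constant} if some value is taken by at least $(1-p)n$ of its
coordinates.

\begin{prop}\label{AC}
Let $4\le d\le n/8$. The probability that $M$ has an almost constant null vector is at most $48000/n$.
\end{prop}

\begin{proof}
Suppose that $y\neq0$, $y^TM=0$, and at least $(1-p)n$ coordinates of $y$ equal $\lambda$. Since
$\one^TM=d\one^T$, the vector $z:=y-\lambda\one$ is non-zero. After rescaling $y$ and $\lambda$, we may
assume that the coordinates of $z$ are integers with greatest common divisor one. Then
$S:=\{i: z_i\mbox{ is odd}\}$ satisfies $1\le|S|\le pn$. The vector $z^TM=-\lambda d\one^T$ has
equal integer coordinates, so
$$
 \sum_{i\in S}R_i\equiv 0\pmod 2\qquad\mbox{or}\qquad \sum_{i\in S}R_i\equiv \one\pmod 2 .
$$
We apply Theorem~B and sum over $S$. Using $\binom ns\le(en/s)^s$, $32^2e\le3000$ and $3000p\le1/2$, we
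find that such a vector $y$ exists with probability at most
$$
 2\sum_{1\le s\le pn}\binom ns\Big(\frac{32s}{n}\Big)^{2s}
 \le 2\sum_{1\le s\le pn}\Big(\frac{3000s}{n}\Big)^{s}
 \le\frac{6000}{n}\sum_{s\ge1}\frac{s}{2^{s-1}}=\frac{24000}{n}.
$$
The same bound holds for $\ker M$, because $M^T$ is also uniform on $\Mc$.
\end{proof}

\subsection{Auxiliary results}

We need two elementary facts about random variables.

\begin{claim}\label{three}
Let $(X,Y)$ be a pair of discrete, possibly dependent, random variables. Assume that neither $X$ nor
$Y$ takes any value with probability greater than $1-p$. If $(X',Y')$ is an independent copy of $(X,Y)$, then
$$
 \p\{X\ne X'\mbox{ and }Y\ne Y'\}\ge p^2/3.
$$
\end{claim}

\begin{proof}
Take three independent copies $(X_r,Y_r)$, $r=1,2,3$. Conditioning on the first one gives
$\p\{X_2\ne X_1\mbox{ and }Y_3\ne Y_1\}\ge p^2$. On this event, some two of the copies differ in both
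coordinates. Indeed, if $Y_2\ne Y_1$, take copies $1$ and $2$. If $X_3\ne X_1$, take copies $1$ and $3$.
Otherwise $X_2\ne X_1=X_3$ and $Y_2=Y_1\ne Y_3$, so copies $2$ and $3$ will do. The claim follows by the union bound over
the three pairs.
\end{proof}

The second fact is the Littlewood--Offord inequality of Erd\H{o}s \cite{Er}. For completeness we
derive it by the standard argument that bounds the total influence of a monotone function
(see \cite[Chapter~2]{OD}).

\begin{lemma}\label{LO}
Let $t\geq 1$, let $\eps_1,\dots,\eps_t$ be independent uniform signs, and let $\alpha_0,\dots,\alpha_t$ be real numbers
with $\alpha_1,\dots,\alpha_t\neq0$. Then
$$
 \p\{\alpha_0+\alpha_1\eps_1+\dots+\alpha_t\eps_t=0\}\le 1/\sqrt t .
$$
\end{lemma}

\begin{proof}
We may assume that $\alpha_1,\dots,\alpha_t>0$. Let $f\in\{-1,0,1\}$ be the sign of the sum. Changing $\eps_r$ from
$-1$ to $1$ never decreases $f$, and it increases $f$ by one if $f$ vanishes before or after the change. It cannot vanish both times.
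Hence $\E f\eps_r\ge\p\{f=0\}$ for each $r$, and by the Cauchy--Schwarz inequality
$t\,\p\{f=0\}\le\E|\eps_1+\dots+\eps_t|\le\sqrt t$.
\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Notation}

For every subspace $H\subset\Q^n$ fix a vector $\varphi(H)\in H$, non-zero unless $H=\{0\}$. Set
$$
 x:=\varphi(\ker M),\qquad y:=\varphi(\ker M^T).
$$
We call an ordered pair of cells $(i,a)$, $(k,b)$ {\it active} if the cells are switchable and
$$
 y_i\ne y_k,\qquad x_{\xi_{i,a}}\ne x_{\xi_{k,b}}.
$$
Let $N$ be the number of active pairs. (Switching an active pair increases the rank of $M$, although
we will not need this.)

As in \cite{Cook,LLTTY}, for $i\ne k$ consider the subspace
$$
 F_{i,k}:=\spn\big(\{R_i+R_k\}\cup\{R_\ell:\ell\ne i,k\}\big).
$$
It does not change when entries are exchanged between lists $i$ and $k$. The relation $y^TM=0$ can be written as
$$
 (y_i-y_k)R_i=-y_k(R_i+R_k)-\sum_{\ell\ne i,k}y_\ell R_\ell .
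$$
If $y_i\ne y_k$, this shows that $F_{i,k}$ contains $R_i$, and hence all rows of $M$. Therefore,
whatever the rank of $M$,
\begin{equation}\label{kernel}
 y_i\ne y_k\quad\Longrightarrow\quad \ker M=F_{i,k}^\perp\quad\Longrightarrow\quad x=\varphi(F_{i,k}^\perp).
\end{equation}

\subsubsection{Proof of Theorem~A}

The shuffling is carried out in the following lemma, which holds for all $1\le d\le n$.

\begin{lemma}\label{shuffle}
One has $\E N\le n^2d^{3/2}$.
\end{lemma}

\begin{proof}
Fix $i\ne k$, and let $D$ be the number of $a\in[d]$ for which the pair $(i,a)$, $(k,a)$ is active.
Reordering list $k$ preserves $M$ and the distribution of $\xi$, so the probability that the pair $(i,a)$,
$(k,b)$ is active does not depend on $b$. Lists $i$ and $k$ therefore contribute $d\,\E D$ to $\E N$,
and it suffices to prove that $\E D\le\sqrt d$.

Let $A$ be the set of $a\in[d]$ for which $(i,a)$ and $(k,a)$ are switchable. Equivalently, $a\in A$ when
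each of $\xi_{i,a}$ and $\xi_{k,a}$ occurs just once in the two lists taken together. This description
shows that exchanging $\xi_{i,a}$ with $\xi_{k,a}$, for $a\in A$, does not change $A$. So the set of tables
splits into classes, each consisting of the $2^{|A|}$ tables obtained from one of them by performing any subset
of these exchanges.

Condition on a class. The vector $z:=\varphi(F_{i,k}^\perp)$ and the number
$$
 t:=\big|\{a\in A: z_{\xi_{i,a}}\ne z_{\xi_{k,a}}\}\big|\le d
$$
are constant on it. If $D\ne0$, then $y_i\ne y_k$, so $x=z$ by \eqref{kernel}; consequently $D=t$ and
$\langle R_i,z\rangle=0$. In particular, $D$ vanishes on the class if $t=0$. Suppose that $t\ge1$. On the class,
$\langle R_i,z\rangle=\sum_{a\le d}z_{\xi_{i,a}}$ is a constant plus a combination of independent uniform
signs with coefficients $|z_{\xi_{i,a}}-z_{\xi_{k,a}}|/2$, $a\in A$. Exactly $t$ of these coefficients
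are non-zero. By Lemma~\ref{LO}, the conditional expectation of $D$ is at most
$t\cdot t^{-1/2}\le\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $c=10^{-10}$ and $C=10^9$, and note that $c\le p^2/12$. We may assume that $4\le d\le cn$, since the bound is trivial for $d<4$. Let
$\mathcal E$ be the event that $M$ is singular but has no almost constant null vector.

Fix a table in $\mathcal E$. Then $x$ and $y$ are non-zero and are not almost constant. For a uniformly
chosen cell $(i,a)$, each of the indices $i$ and $\xi_{i,a}$ is uniform on $[n]$. Hence Claim~\ref{three} applies to
$X=x_{\xi_{i,a}}$ and $Y=y_i$. It shows that at least $p^2(nd)^2/3$ ordered pairs of cells $(i,a)$, $(k,b)$ satisfy
$y_i\ne y_k$ and $x_{\xi_{i,a}}\ne x_{\xi_{k,b}}$. By Claim~\ref{count}, at most $nd\cdot2d^2$ ordered pairs are not
switchable. Thus, everywhere on $\mathcal E$,
$$
 N\ge\Big(\frac{p^2}{3}-\frac{2d}{n}\Big)(nd)^2\ge\frac{p^2}{6}\,(nd)^2 .
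$$
Lemma~\ref{shuffle} and Markov's inequality give $\p(\mathcal E)\le 6/(p^2\sqrt d)$. Adding the bound from
Proposition~\ref{AC}, we conclude that
$$
 p_{n,d}\le\frac{6}{p^2\sqrt d}+\frac{48000}{n}\le\frac{C}{\sqrt d}.
 \qedhere
$$
\end{proof}

\begin{Remark}
For $1\le d\le n-1$, interchanging zeros and ones shows that $p_{n,d}=p_{n,n-d}$. By
\cite[Theorem~1.1]{JSS}, for each $\lambda\in(0,1/2]$ there is $c_\lambda>0$ such that $p_{n,d}\le2e^{-c_\lambda n}$
whenever $\min(d,n-d)\ge\lambda n$. Taking $\lambda=c$ and combining this with Theorem~A, we get
$p_{n,d}\le C'/\sqrt{\min(d,n-d)}$ for all $1\le d\le n-1$, with an absolute constant $C'$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Cook}
N.~A.~Cook, On the singularity of adjacency matrices for random regular digraphs,
Probab. Theory Related Fields 167 (2017), 143--200.

\bibitem{Er}
P.~Erd\H{o}s, On a lemma of Littlewood and Offord, Bull. Amer. Math. Soc. 51 (1945), 898--902.

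\bibitem{FKS}
A.~Ferber, M.~Kwan and L.~Sauermann, Singularity of sparse random matrices: simple proofs,
Combin. Probab. Comput. 31 (2022), 21--28; arXiv:2011.01291.

\bibitem{Gal}
R.~G.~Gallager, Low-Density Parity-Check Codes, MIT Press, 1963.

\bibitem{Huang}
J.~Huang, Invertibility of adjacency matrices for random $d$-regular graphs,
Duke Math. J. 170 (2021), 3977--4032; arXiv:1807.06465.

\bibitem{JSS}
V.~Jain, A.~Sah and M.~Sawhney, The smallest singular value of dense random regular digraphs,
Int. Math. Res. Not. (2022); arXiv:2008.04755.

\bibitem{LYY}
H.~Liang, K.~Yu and T.~Yu, Large corank of dense random regular digraphs, arXiv:2610.06788.

\bibitem{LLTTY}
A.~E.~Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann and P.~Youssef,
Adjacency matrices of random digraphs: singularity and anti-concentration,
J. Math. Anal. Appl. 445 (2017), 1447--1491; arXiv:1511.00113.

\bibitem{LLTTY-r}
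A.~E.~Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann and P.~Youssef,
The rank of random regular digraphs of constant degree,
J. Complexity 48 (2018), 103--110; arXiv:1801.05577.

\bibitem{LLTTY-s}
A.~E.~Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann and P.~Youssef,
The smallest singular value of a shifted $d$-regular random square matrix,
Probab. Theory Related Fields 173 (2019), 1301--1347; arXiv:1707.02635.

\bibitem{McKay}
B.~D.~McKay, Subgraphs of random graphs with specified degrees, Congr. Numer. 33 (1981), 213--223.

\bibitem{Mes}
A.~M\'esz\'aros, The distribution of sandpile groups of random regular graphs,
Trans. Amer. Math. Soc. 373 (2020), 6529--6594.

\bibitem{NP}
H.~H.~Nguyen and A.~Pan, A note on the singularity probability of random directed $d$-regular graphs,
arXiv:2308.06461.

\bibitem{NW}
H.~H.~Nguyen and M.~M.~Wood, Cokernels of adjacency matrices of random $r$-regular graphs,
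preprint, 2018.

\bibitem{OD}
R.~O'Donnell, Analysis of Boolean Functions, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
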